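\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,bm,esint}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Ca}[Th]{Corollary}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Example}[Th]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbf B}
\newcommand{\T}{\mathbf T}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\title[Limiting traces of weighted Besov spaces]{Limiting traces of weighted Besov spaces to Ahlfors--David regular sets: arbitrary singularities and sharp conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $E\subset\R^n$ be Ahlfors--David $d$-regular, $0<d<n$, and let $\gamma$ be a local Muckenhoupt $A_p$ weight, $1\le p<\infty$. We describe the trace-space of $B^{\theta/p}_{p,1}(\R^n,\gamma)$ to $E$ for every $\theta>0$, allowing an arbitrary closed singular set on which no growth condition is imposed. For finitely many singular points and $\theta\le p$ the norm is given in closed form. This settles the borderline case $\gamma(x)=|x|^{-(n-1)}$, $E=\R^{n-1}$, left open by Chikalov. We find necessary and sufficient conditions for the existence of traces, and for the trace-space to be a finite-dimensional extension of a weighted $L_p$ space. Finally, for $p>1$ we construct an $A_1^{\rm loc}$ weight whose trace norm is not equivalent to any functional that is lower semicontinuous under bounded pointwise convergence.
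\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Restricting a function in $B^s_{p,q}(\R^n)$ to a $d$-dimensional plane costs $(n-d)/p$ units of smoothness. In the limiting case nothing is left: Burenkov and Gol'dman \cite{BG,Gol} showed that the traces of $B^{(n-d)/p}_{p,1}(\R^n)$ fill $L_p(\R^d)$. The prototype of this phenomenon is Gagliardo's theorem for $W^1_1$ \cite{Gag}. Weighted versions were obtained by Haroske and Schmeisser \cite{HS} for the weights $|x|^\alpha$, $\alpha>-(n-1)$, and a hyperplane, and by Piotrowska \cite{Pio} for powers of the distance to a regular set. Tyulenev \cite{Tyu} treated $W^1_1$ with general $A_1^{\rm loc}$ weights.

The closest result to ours is the main theorem of Chikalov \cite{Ch1}. It concerns $B^{\theta/p}_{p,1}(\R^n,\gamma)$ with $\gamma\in A_p^{\rm loc}$ and $0<\theta<p$. The set $E$ is assumed to carry a weight $\bar\gamma$ which is two-sided codimension-$\theta$ regular away from a finite set $S$, and at each point of $S$ the weight $\gamma$ must blow up fast enough for a Hardy inequality to hold. The trace-space, denoted there by $\mathfrak L_p(E,\bar\gamma,S)$, is then $L_p(E,\bar\gamma)$ enlarged by one constant near each point of $S$. The weight $|x|^{-(n-1)}$ with $E=\R^{n-1}$ violates the Hardy condition, and this case is stated in \cite{Ch1} as open. For $S=\emptyset$ and $\theta<p$, Chikalov \cite{Ch2} extended the theorem to metric measure spaces and proved that the upper regularity bound is necessary. In \cite{Ch3} he showed that in that setting the extension operator cannot be linear.

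In this paper we remove the restriction $\theta<p$, the finiteness of $S$ and the Hardy condition. We also replace the lower regularity bound by a weaker condition, and determine exactly when the conclusion of \cite{Ch1} holds.

\subsection{Main results}
We write $|x|$ for the $\ell_\infty$-norm and $Q_r(x)$ for the closed cube $\{y:|y-x|\le r\}$. We put $Q_r(G):=\{x:\dist(x,G)\le r\}$ and $\dist(x,\emptyset):=\infty$. The following data are fixed:
\begin{itemize}
\item a closed set $E\subset\R^n$ which is Ahlfors--David $d$-regular, $0<d<n$: the measure $\mu:=\mathcal H^d\lfloor_E$ satisfies $\mu(Q_r(x))\approx r^d$ for $x\in E$, $0<r\le1$;
\item an exponent $p\in[1,\infty)$ and a weight $\gamma\in A_p^{\rm loc}(\R^n)$, with $\bm\gamma:=\gamma\,dx$;
\item an arbitrary $\theta>0$, with $s:=\theta/p$ and $m:=[s]+1$.
\end{itemize}
Let $\Pol$ be the space of polynomials of degree less than $m$. The Besov space $\B:=B^{s}_{p,1}(\R^n,\gamma)$ is defined by local approximation:
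\[
\omega_rf(x):=\inf_{P\in\Pol}\fint_{Q_r(x)}|f-P|\,dy,\qquad
\|f\|_\B:=\|f\|_{L_p(\bm\gamma)}+\int_0^1r^{-s}\|\omega_rf\|_{L_p(\bm\gamma)}\frac{dr}r .
\]
For $\theta<p$ this is the space of \cite{Ch1}; see the end of Section~2. As in \cite{Ch1}, $\phi=\Tr f$ means that $\fint_{Q_r(x)}|f-\phi(x)|\,dy\to0$ as $r\to0$ for $\mu$-a.e.\ $x$. The trace operator is \emph{well defined} if every $f\in\B$ has a trace. In that case $\T:=\Tr\B$ carries the quotient norm. Put
\[
\Psi(x,r):=r^{-\theta}\bm\gamma(Q_r(x)),\qquad W_r(x):=r^{-d}\Psi(x,r).
\]
It is shown in \cite{Ch1} that, for $\theta<p$, traces exist if $\inf_{r<1}W_r>0$ a.e. Our first result is the exact condition.

\begin{Th}\label{T1}
For $p=1$, the trace operator is well defined if and only if $\inf_{0<r<1}W_r>0$ $\mu$-a.e. For $p>1$, it is well defined if and only if, for every summable sequence of positive numbers $\lambda_k$,
\begin{equation}\label{ex}
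\sum_{k\ge0}\lambda_kW_{2^{-k}}^{1-p'}<\infty\qquad\mu\text{-a.e.}
\end{equation}
\end{Th}

\begin{Def}
Let $S\subset E$ be closed, let $\bar\gamma$ be an a.e.\ positive measurable function on $E\setminus S$, and let $\nu:=\bar\gamma\,\mu\lfloor_{E\setminus S}$. The pair $(S,\bar\gamma)$ is \emph{admissible} if the following holds for some $C_0\ge1$.
\begin{itemize}
\item[(U)] $\nu(Q_r(x))\le C_0\Psi(x,r)$ for $x\in E\setminus S$ and $0<r\le\min\{1,\frac12\dist(x,S)\}$.
\item[(L)] Let $G_r:=\{x\in E\setminus S:\Psi(x,r)\le C_0\nu(Q_r(x))\}$. If $p=1$, almost every point of $E\setminus S$ belongs to $G_r$ for arbitrarily small $r$. If $p>1$, then $\limsup_{r\to0}\sigma(G_r)\ge1/C_0$ for every probability measure $\sigma\ll\nu$.
\end{itemize}
\end{Def}

By Fatou's lemma, (L) holds if almost every point of $E\setminus S$ lies in $G_r$ for all small $r$. Hence the almost regular sets of \cite{Ch1} give admissible pairs.

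Fix $\rho\in(0,1]$ and put $r_k:=2^{-k}\rho$. For $k\ge-1$ let $Z_k$ be a maximal $r_k$-separated subset of $S$. For $k\ge0$ and $z\in Z_k$ put
\[
A_k:=\{x\in E:r_{k+1}<\dist(x,S)\le r_k\},\qquad A_{k,z}:=A_k\cap Q_{3r_k}(z).
\]
Given a family $\mathbf P=\{P_{k,z}\}_{k\ge0,\,z\in Z_k}\subset\Pol$, we set $P_{-1,z}:=0$ and
\[
D_{k,z}:=\max_{z'\in Z_{k-1}\cap Q_{9r_k}(z)}\ \sup_{Q_{r_k}(z)}|P_{k,z}-P_{k-1,z'}|,\qquad
V_k(\mathbf P):=\Bigl(\sum_{z\in Z_k}\Psi(z,r_k)D_{k,z}^p\Bigr)^{1/p}.
\]
We call $\mathbf P$ \emph{attached} to a function $\phi$ on $E$ if $\max_{z\in Z_k\cap Q_{3r_k}(x)}|P_{k,z}(x)-\phi(x)|\to0$ for $\mu$-a.e.\ $x\in S$. This requirement is void when $\mu(S)=0$. Taking the infimum over attached families, we put
\[
\mathcal N(\phi):=\|\phi\|_{L_p(E\setminus Q_\rho(S),\nu)}+\inf_{\mathbf P}\Bigl\{\Bigl(\sum_{k,z}\int_{A_{k,z}}|\phi-P_{k,z}|^p\,d\nu\Bigr)^{1/p}+\sum_{k\ge0}V_k(\mathbf P)\Bigr\}.
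\]

\begin{Th}\label{T2}
Let $(S,\bar\gamma)$ be admissible. If $\mu(S)=0$, the trace operator is well defined. Whenever it is well defined, a measurable function $\phi$ belongs to $\T$ if and only if $\mathcal N(\phi)<\infty$, and $\|\phi\|_\T\approx\mathcal N(\phi)$.
\end{Th}

For $S=\emptyset$ this gives $\T=L_p(\nu)$. The choice $S=E$ is admissible for every weight, but then the theorem is only a form of atomic decomposition, in the spirit of \cite{JW}. The smaller $S$ is, the more explicit the description becomes.

When $S$ is finite, we always choose $\rho$ so that its points are more than $10\rho$ apart. We also fix a norm on $\R^n$, not smaller than $|\cdot|$, whose spheres centred at points of $S$ are $\mu$-null, and denote its closed balls by $B_t(z)$. Such a norm exists (see Section~6), and any norm will do if $E$ is a plane. For $z\in S$ and $I=[a,b]\subset(0,\rho]$, let $R_I:=B_b(z)\setminus B_a(z)$ and
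\[
\nu_I:=\nu(R_I),\qquad o_I(\phi):=\inf_{c\in\R}\Bigl(\fint_{R_I}|\phi-c|^p\,d\nu\Bigr)^{1/p},\qquad\beta_I:=\min_{t\in I}\Psi(z,t)^{1/p},
\]
with $o_I:=0$ if $\nu_I=0$. Put
\[
J_z(\phi):=\sup_{\pi}\sum_{I\in\pi}\min\{\nu_I\,o_I(\phi)^p,\ \beta_I\,o_I(\phi)\},
\]
where $\pi$ runs over finite families of nonoverlapping intervals. Finally, fix $\rho'\in(0,\rho)$ with $\mu(B_\rho(z)\setminus B_{\rho'}(z))>0$ for all $z\in S$, and put $E':=E\setminus\bigcup_{z\in S}B_{\rho'}(z)$.

\begin{Th}\label{T3}
Let $(S,\bar\gamma)$ be admissible, with $S$ finite, and let $\theta\le p$. Then $\phi\in\T$ if and only if $\phi\in L_p(E',\nu)$ and $J_z(\phi)<\infty$ for all $z\in S$. Moreover,
\[
\|\phi\|_\T\approx\|\phi\|_{L_p(E',\nu)}+\sum_{z\in S}\inf\{t>0:J_z(\phi/t)\le1\}.
\]
\end{Th}

\begin{Ca}\label{C}
Let $1\le p<\infty$. For a measurable function $\phi$ on $\R^{n-1}$ the following are equivalent.
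\begin{enumerate}
\item $\phi$ is the trace of a function in $B^{1/p}_{p,1}(\R^n,|x|^{1-n})$.
\item $\phi(x)=h(x)+v(|x|)$, where $h\in L_p(\R^{n-1},|x|^{1-n})$, and $v$ has bounded variation on $(0,1]$ and vanishes on $(1,\infty)$.
\item $\int_{|x|>1/2}|\phi|^p|x|^{1-n}dx<\infty$ and
\[
\sup_{1\ge t_0>\dots>t_N>0}\ \sum_{i=1}^N\min\Bigl\{o_{[t_i,t_{i-1}]}(\phi),\ o_{[t_i,t_{i-1}]}(\phi)^p\log\frac{t_{i-1}}{t_i}\Bigr\}<\infty ,
\]
the oscillations being taken with respect to $|x|^{1-n}dx$.
\end{enumerate}
\end{Ca}

Example~\ref{Epow} treats all power weights, all regular sets and all $p$.

Next we characterize the weights for which a result of the form given in \cite{Ch1} is true. For a finite $S$ and $z\in S$, let $\Pi_z$ be any linear projection on $\Pol$ whose kernel consists of the polynomials lying in $L_p(Q_\rho(z),\nu)$. Consider the condition that, for all $z\in S$, $P\in\Pol$ and $0<r\le\rho$,
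\begin{equation}\tag{H}
\sup_{Q_\rho(z)}|\Pi_zP|+\|P\chi_{Q_r(z)}-\Pi_zP\|_{L_p(Q_\rho(z),\nu)}\le C\,\Psi(z,r)^{1/p}\sup_{Q_r(z)}|P| .
\end{equation}

\begin{Th}\label{T4}
Let $\bar\gamma$ be any a.e.\ positive measurable function on $E$, and let $S$ be the set of points near which it is not $\mu$-integrable. The following are equivalent.
\begin{enumerate}
\item The trace operator is well defined, and $\T$ contains $L_p(\bar\gamma\mu)$ as a subspace of finite codimension.
\item $S$ is finite, $(S,\bar\gamma)$ is admissible, and {\rm(H)} holds.
\end{enumerate}
In this case $\T=L_p(\nu)\oplus\bigoplus_{z\in S}\chi_{Q_\rho(z)}\Pi_z\Pol$, with equivalent norms. If $\theta\le p$, this space is $\mathfrak L_p(E,\bar\gamma,S)=L_p(\nu)\oplus\bigoplus_{z\in S}\R\chi_{Q_\rho(z)}$, and {\rm(H)} in {\rm(2)} may be replaced by
\begin{equation}\tag{H$'$}
\nu(Q_\rho(z)\setminus Q_r(z))\le C\,\Psi(z,r),\qquad z\in S,\ 0<r\le\rho.
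\end{equation}
\end{Th}

The Hardy condition of \cite{Ch1} implies $\sum_{j\le k}\Psi(z,r_j)\lesssim\Psi(z,r_k)$, and hence (H$'$). So Theorem~\ref{T4} contains the main theorem of \cite{Ch1}.

One would like a formula like that of Theorem~\ref{T3} for all weights. For $p>1$ there is none.

\begin{Th}\label{T5}
Let $p>1$ and $\theta=n-d$. There are a weight $\gamma\in A_1^{\rm loc}(\R^n)$ for which the trace operator is well defined, a compact set $F\subset E$, and smooth functions $0\le\eta_k\le1$ supported in a fixed cube, such that
\[
\sup_k\|\eta_k\|_\B<\infty,\qquad\eta_k\to\chi_F\ \text{everywhere},\qquad\chi_F\notin\T .
\]
\end{Th}

A functional built from averages and mean oscillations of $\phi$ by sums, integrals and suprema is lower semicontinuous along such sequences. It therefore cannot be equivalent to the norm of this trace-space. We do not obtain a closed formula for general infinite $S$, or for general finite $S$ when $\theta>p$; there our description keeps an infimum over polynomials.

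The telescoping extension in Section~5 follows the pattern of \cite{Tyu,Ch1}. A functional-analytic proof of surjectivity in the classical limiting case was given by Johnsen \cite{Joh}. The functional $J_z$ is modelled on Kruglyak's formulas for $K$-functionals in terms of packings \cite{Kru}.

\subsection{Plan of the paper}
\begin{itemize}
\item Section~2 collects the auxiliary estimates, and Section~3 proves Theorem~\ref{T1}.
\item Sections~4 and~5 prove the two halves of Theorem~\ref{T2}.
\item Sections~6 and~7 prove Theorems~\ref{T3} and~\ref{T4}.
\item Section~8 contains examples and the proofs of Corollary~\ref{C} and Theorem~\ref{T5}.
\end{itemize}

\section{Preliminaries}

Constants implicit in $\lesssim$ and $\approx$ may depend on the fixed data, but never on functions or scales.

\subsection{Weights and partitions of unity}
We use the following standard properties of $\gamma\in A_p^{\rm loc}$ (see \cite{Rych} and \cite[Section~2]{Ch1}). On cubes of bounded size,
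\[
\Bigl(\fint_Q|g|\,dx\Bigr)^p\lesssim\fint_Q|g|^p\,d\bm\gamma .
\]
Consequently $\bm\gamma$ is locally doubling, and $\Psi(x,r)\approx\Psi(y,r')$ if $|x-y|\lesssim r\approx r'\lesssim1$. Also, the operators $g\mapsto\fint_{Q_r(\cdot)}|g|\,dy$, $r\lesssim1$, are uniformly bounded on $L_p(\bm\gamma)$. Doubling on $\R^n$ gives, for some $\delta>0$,
\begin{equation}\label{rev}
\bm\gamma(Q_r(x))\lesssim(r/R)^\delta\,\bm\gamma(Q_R(x)),\qquad0<r\le R\le1 .
\end{equation}

Fix $\varphi\in C_0^\infty(\R^n)$ with $\chi_{Q_1(0)}\le\varphi\le\chi_{Q_{3/2}(0)}$. Let $Z$ be an enumerated $\frac r2$-separated set. Put $\varphi_z:=\varphi((\cdot-z)/r)$ and $\psi_z:=\varphi_z\prod(1-\varphi_{z'})$, the product being over the points $z'$ that precede $z$. Then
\[
0\le\psi_z\le\chi_{Q_{3r/2}(z)},\qquad|D^\kappa\psi_z|\lesssim r^{-|\kappa|}\quad(|\kappa|\le m),\qquad\chi_{Q_r(Z)}\le\sum_z\psi_z\le1 ,
\]
where $|\kappa|$ is the order of the multi-index $\kappa$. We call $\{\psi_z\}$ the \emph{partition of unity of $(Z,r)$}.

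\subsection{Weighted Besov spaces}
Clearly
\begin{equation}\label{mon}
\omega_rf(x)\le(R/r)^n\omega_Rf(y)\qquad\text{if }Q_r(x)\subset Q_R(y).
\end{equation}
Hence the numbers $b_k(f):=r_k^{-s}\|\omega_{r_k}f\|_{L_p(\bm\gamma)}$ satisfy $\sum_{k\ge-4}b_k(f)\lesssim\|f\|_\B$. Each $f\mapsto\omega_rf(x)$ is a continuous seminorm on $L_1^{\rm loc}$, so $\B$ is complete.

Call a measure $\sigma$ \emph{$r$-dominated} if $\sigma(Q)\lesssim r^{-\theta}\bm\gamma(Q)$ for all cubes $Q$ of side length $r$. For $r\le8$ and a fixed $c>0$, the following measures are $r$-dominated:
\begin{itemize}
\item $W_r\mu$;
\item $\sum_{z\in Z}\Psi(z,r)\delta_z$, where $Z$ is $cr$-separated and $\delta_z$ is the Dirac mass;
\item under (U), the restriction of $\nu$ to $\{\dist(\cdot,S)\ge cr\}$.
\end{itemize}
For the last one, cover the relevant part of $Q\cap E$ by boundedly many cubes of radius comparable to $r$ to which (U) applies.

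\begin{Lm}\label{Lsam}
If $r\le8$ and $\sigma$ is $r$-dominated, then
\[
\|\omega_rf\|_{L_p(\sigma)}\lesssim r^{-s}\|\omega_{2r}f\|_{L_p(\bm\gamma)},\qquad\Bigl\|\fint_{Q_r(\cdot)}|f|\,dy\Bigr\|_{L_p(\sigma)}\lesssim r^{-s}\|f\|_{L_p(\bm\gamma)}.
\]
\end{Lm}
\begin{proof}
Tile $\R^n$ by cubes $Q$ of side length $r$. By \eqref{mon}, $\sup_Q\omega_rf\lesssim\inf_Q\omega_{2r}f$, and the same holds for the averages of $|f|$. Sum over $Q$.
\end{proof}

\begin{Lm}\label{Lbump}
Let $r\le1$, let $Z$ be $r$-separated, and let $a_z$ be smooth functions supported in $Q_{\Lambda r}(z)$, with $|D^\kappa a_z|\le c_zr^{-|\kappa|}$ for $|\kappa|\le m$. Then
\[
\Bigl\|\sum_{z\in Z}a_z\Bigr\|_\B\le C(\Lambda)\Bigl(\sum_{z\in Z}\Psi(z,r)c_z^p\Bigr)^{1/p}.
\]
\end{Lm}
\begin{proof}
Let $u:=\sum a_z$ and $M:=\sum c_z\chi_{Q_{(\Lambda+1)r}(z)}$. For $t\le r$, Taylor's formula gives $\omega_tu\lesssim(t/r)^mM$. For $r<t\le1$ we have $\|\omega_tu\|_{L_p(\bm\gamma)}\lesssim\|u\|_{L_p(\bm\gamma)}\le\|M\|_{L_p(\bm\gamma)}$. Since $0<s<m$, it follows that $\|u\|_\B\lesssim r^{-s}\|M\|_{L_p(\bm\gamma)}$. Bounded overlap and doubling finish the proof.
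\end{proof}

Let $P[x,r]\in\Pol$ realize the infimum in $\omega_rf(x)$. All norms on $\Pol$ are equivalent, so, by scaling,
\begin{gather}
\sup_{Q_R(y)}|P[x,r]-P[y,R]|\lesssim\omega_Rf(y)\qquad\text{if }Q_r(x)\subset Q_R(y),\ R\lesssim r,\label{pol1}\\
\sup_{Q_r(x)}|P[x,r]-c|\lesssim\fint_{Q_r(x)}|f-c|\,dy,\qquad c\in\R.\label{pol2}
\end{gather}
Put $\Omega_kf:=\sum_{j\ge k}\omega_{r_j}f$. Finiteness of $\Omega_kf(x)$ does not depend on $k$ or $\rho$.

\begin{Lm}\label{Lpt}
If $\Omega_0f(x)<\infty$, then $x$ is a Lebesgue point of $f$. The value $f^*(x)$ at this point satisfies
\begin{gather}
|f^*(x)-P[x,r_k](x)|\lesssim\Omega_kf(x),\qquad|f^*(x)|\lesssim\fint_{Q_\rho(x)}|f|\,dy+\Omega_0f(x),\label{pt1}\\
|f^*(x)-P[z,r_k](x)|\lesssim\Omega_{k-2}f(x)\qquad\text{for }z\in Q_{3r_k}(x).\label{pt2}
\end{gather}
\end{Lm}
\begin{proof}
Let $P_k:=P[x,r_k]$. By \eqref{pol1}, $P_k(x)$ converges to a number $f^*(x)$. The bounds \eqref{pt1} and \eqref{pt2} follow from \eqref{pol1} and \eqref{pol2}. Estimating the gradients of the differences $P_{j+1}-P_j$, we get
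\[
\sup_{Q_{r_k}(x)}|P_k-P_k(x)|\lesssim2^{-k}\sup_{Q_\rho(x)}|P_0|+\sum_{j<k}2^{j-k}\omega_{r_j}f(x)\to0 .
\]
Hence $\fint_{Q_{r_k}(x)}|f-f^*(x)|\,dy\to0$.
\end{proof}

If $s<1$, then $\Pol=\R$, and the same argument gives, for a.e.\ $x$,
\[
\omega_rf(x)\le\fint_{Q_r(x)}|f-f(x)|\,dy\lesssim\sum_{j\ge0}\omega_{2^{-j}r}f(x).
\]
So our norm is equivalent to the norm by averaged differences used in \cite{Ch1}.

\section{Existence of traces}

In this section $\rho=1$, so that $r_k=2^{-k}$.

\begin{proof}[Proof of Theorem~\ref{T1}]
\emph{Sufficiency.} We prove slightly more: if $\sum_i\|f_i\|_\B<\infty$, then
\begin{equation}\label{ser}
\sum_i\Omega_0f_i<\infty\qquad\mu\text{-a.e.}
\end{equation}
By Lemma~\ref{Lpt}, this implies that traces exist. Put $g_k:=\sum_i\omega_{r_k}f_i$. By Lemma~\ref{Lsam}, the numbers $\lambda_k:=\|g_k\|_{L_p(W_{r_k}\mu)}+2^{-k}$ are summable. If $p=1$, then $\sum_kW_{r_k}g_k<\infty$ a.e., and \eqref{ser} follows. If $p>1$, we use the elementary inequality
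\[
g_k\le\lambda_k^{1-p}W_{r_k}g_k^p+\lambda_kW_{r_k}^{1-p'}.
\]
The first term has $\mu$-integral at most $\lambda_k$, and the second is summable a.e.\ by \eqref{ex}.

\emph{Necessity.} Suppose the condition fails on a set $F\subset E\cap Q_1(x_0)$ with $\mu(F)>0$. It suffices to find continuous $u_k\ge0$ with $\sum\|u_k\|_\B<\infty$ and $\sum u_k=\infty$ on $F$. Indeed, the averages of $f=\sum u_k$ then tend to infinity at every point of $F$.

Let $p=1$ and fix $k$. The $5r$-covering lemma gives disjoint cubes $Q_{t_l}(x_l)$ with $x_l\in F$, $t_l<1/5$, $W_{t_l}(x_l)\le2^{-k}$ and $F\subset\bigcup_lQ_{5t_l}(x_l)$. The bumps $\varphi((\cdot-x_l)/(5t_l))$ have sum at least $1$ on $F$. By Lemma~\ref{Lbump}, the sum of their norms is $\lesssim2^{-k}\sum t_l^d\lesssim2^{-k}$. All these bumps, over all $k$ and $l$, form the required sequence.

Let $p>1$, and let the series \eqref{ex} diverge on $F$. Put
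\[
t_k:=\lambda_kW_{r_k}^{1-p'},\qquad T_k:=1+t_0+\dots+t_k,\qquad c_k:=t_k/T_k .
\]
By the Abel--Dini theorem, $\sum c_k=\infty$ on $F$. Also $c_k(x)\approx c_k(y)$ if $|x-y|\le r_k$. Let $u_k:=\sum_zc_k(z)\varphi((\cdot-z)/r_k)$, where $z$ runs over a maximal $r_k$-separated subset of $F$. Then $u_k\gtrsim c_k$ on $F$, and by Lemma~\ref{Lbump}
\[
\|u_k\|_\B^p\lesssim\int_{Q_2(x_0)}W_{r_k}c_k^p\,d\mu=\lambda_k^{p-1}\int_{Q_2(x_0)}t_kT_k^{-p}\,d\mu .
\]
Since $\sum t_kT_k^{-p}\le1/(p-1)$, H\"older's inequality gives $\sum\|u_k\|_\B<\infty$.
\end{proof}

\begin{Ca}\label{Cser}
Let the trace operator be well defined. Then $\Omega_0f<\infty$ a.e.\ for every $f\in\B$. If $\sum\|f_i\|_\B<\infty$, then $\Tr\sum f_i=\sum\Tr f_i$ a.e. In particular, $\T$ is a Banach space, and every convergent sequence in $\T$ has a subsequence converging a.e.\ to the same limit.
\end{Ca}
\begin{proof}
By Theorem~\ref{T1} and its proof, \eqref{ser} holds. Apply the second bound in \eqref{pt1} to the tails $\sum_{i>N}f_i$ to obtain the series identity. Passing to rapidly convergent subsequences, we see that $\ker\Tr$ is closed and that the last assertion holds.
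\end{proof}

\section{The direct trace theorem}

\begin{Prop}\label{Pdir}
Assume {\rm(U)}. If $\mu(S)=0$, the trace operator is well defined. Whenever it is well defined, $\mathcal N(\Tr f)\lesssim\|f\|_\B$ for all $f\in\B$.
\end{Prop}
\begin{proof}
Put
\[
H:=\sum_{j\ge-2}\chi_{\{\dist(\cdot,S)>r_j/8\}}\,\omega_{r_j}f .
\]
By Lemma~\ref{Lsam}, $\|H\|_{L_p(\nu)}\lesssim\sum_{j\ge-2}b_{j-1}(f)\lesssim\|f\|_\B$. Hence $\Omega_0f<\infty$ a.e.\ on $E\setminus S$, and Lemma~\ref{Lpt} gives the first assertion.

Let $\phi:=\Tr f$ and $P_{k,z}:=P[z,r_k]$. This family is attached to $\phi$, by \eqref{pt2} and Corollary~\ref{Cser}. On $A_k$ we have $\Omega_{k-2}f\le H$, so $|\phi-P_{k,z}|\lesssim H$ a.e.\ on $A_{k,z}$. The sets $A_{k,z}$ have bounded overlap. Outside $Q_\rho(S)$, \eqref{pt1} gives $|\phi(x)|\lesssim\fint_{Q_\rho(x)}|f|\,dy+H(x)$. With Lemma~\ref{Lsam}, these bounds control both integral terms of $\mathcal N(\phi)$.

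For $k\ge1$, the cubes on which $P_{k,z}$ and $P_{k-1,z'}$ approximate $f$ lie in $Q_{r_{k-4}}(z)$ whenever $|z-z'|\le9r_k$. So \eqref{pol1} gives $D_{k,z}\lesssim\omega_{r_{k-4}}f(z)$. By \eqref{pol2}, $D_{0,z}\lesssim\fint_{Q_\rho(z)}|f|\,dy$. Lemma~\ref{Lsam}, applied to $\sum_{z\in Z_k}\Psi(z,r_k)\delta_z$, yields $V_k\lesssim b_{k-5}(f)$ for $k\ge1$ and $V_0\lesssim\|f\|_{L_p(\bm\gamma)}$. Sum over $k$.
\end{proof}

\section{The inverse trace theorem}

In this section $(S,\bar\gamma)$ is admissible and the trace operator is well defined. Functions in $L_p(\nu)$ are extended by zero to $S$.

\subsection{Extension of functions from $L_p$}

\begin{Prop}\label{PLp}
Every $h\in L_p(\nu)$ belongs to $\T$, and $\|h\|_\T\lesssim\|h\|_{L_p(\nu)}$.
\end{Prop}
\begin{proof}
Let $K:=\{u\in C_0^\infty(\R^n\setminus S):\|u\|_\B\le1\}$. By (U), $\nu$ is a Radon measure on $\R^n\setminus S$, so $K$ is a convex symmetric subset of $L_p(\nu)$. We claim that, for some $c>0$,
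\begin{equation}\label{dual}
\sup_{u\in K}\int ug\,d\nu\ge c\qquad\text{whenever }\|g\|_{L_{p'}(\nu)}=1 .
\end{equation}
Assume this. By the Hahn--Banach theorem, the closure of $K$ in $L_p(\nu)$ contains the ball of radius $c$. Successive approximation gives $h=\sum u_i$ in $L_p(\nu)$, with $u_i\in C_0^\infty(\R^n\setminus S)$ and $\|u_i\|_\B\lesssim2^{-i}\|h\|_{L_p(\nu)}$. Corollary~\ref{Cser} then proves the proposition.

\emph{Proof of \eqref{dual} for $p>1$.} Choose $w\in C_0^\infty(\R^n\setminus S)$ within $1/(4C_0)$ of $|g|^{p'-1}\operatorname{sgn}g$ in $L_p(\nu)$. By (L), there are arbitrarily small $r$ with $\int_{G_r}|g|^{p'}d\nu\ge1/(2C_0)$. Let $Z$ be a maximal $r$-separated subset of $G_r$, and let $\{\psi_z\}$ be the partition of unity of $(Z,r)$. Put $\eta:=\sum\psi_z$ and $u:=w\eta$. Since $\chi_{G_r}\le\eta\le1$,
\[
\int ug\,d\nu\ge\int\eta|g|^{p'}d\nu-\frac1{4C_0}\ge\frac1{4C_0}.
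\]
Only points $z$ within $2r$ of $\operatorname{supp}w$ contribute to $u$. Lemma~\ref{Lbump} applies to $a_z=w\psi_z$ with $c_z\lesssim\inf_{Q_r(z)}|w|+C_wr$. As $z\in G_r$,
\[
\|u\|_\B^p\lesssim\sum_z\nu(Q_r(z))c_z^p\lesssim\|w\|_{L_p(\nu)}^p+C_w^pr^p\,\nu(Q_{3r}(\operatorname{supp}w)).
\]
For small $r$ the right-hand side is bounded independently of $g$. This proves \eqref{dual}.

\emph{Proof of \eqref{dual} for $p=1$.} We may assume that $g>1/2$ on a set of positive measure. By the Besicovitch differentiation theorem and (L), there is a point $x$ with two properties: the $\nu$-averages of $g$ over all small Euclidean balls centred at $x$ exceed $1/2$, and $x\in G_r$ for arbitrarily small $r$. Fix a radially nonincreasing $\varphi_0\in C_0^\infty(\R^n)$ equal to $1$ on $Q_1(0)$, and put $u:=\varphi_0((\cdot-x)/r)$ for such an $r$. The superlevel sets of $u$ are balls centred at $x$. Hence
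\[
\int ug\,d\nu\ge\frac12\int u\,d\nu\ge\frac12\nu(Q_r(x))\gtrsim\Psi(x,r)\gtrsim\|u\|_\B .\qedhere
\]
\end{proof}

\subsection{Extension near the singular set}

\begin{proof}[Proof of Theorem~\ref{T2}]
In view of Proposition~\ref{Pdir}, it remains to prove $\|\phi\|_\T\lesssim\mathcal N(\phi)$. Let $N>\mathcal N(\phi)$, and choose an attached family $\mathbf P$ for which the expression defining $\mathcal N(\phi)$ is less than $N$.

Let $\{\psi_{k,z}\}$ be the partition of unity of $(Z_k,2r_k)$, and put
\[
g_k:=\sum_z\psi_{k,z},\qquad F_k:=\sum_z\psi_{k,z}P_{k,z},\qquad u_k:=g_{k+2}(F_k-F_{k-1})\quad(k\ge0).
\]
Then $F_{-1}=0$ and $\chi_{Q_{r_k}(S)}\le g_k\le\chi_{Q_{3r_k}(S)}$. On $Q_{r_k}(S)$, which contains the support of $g_{k+2}$, we have
\begin{equation}\label{dif}
F_k-F_{k-1}=\sum_{z\in Z_k}\psi_{k,z}\sum_{z'\in Z_{k-1}}\psi_{k-1,z'}(P_{k,z}-P_{k-1,z'}).
\end{equation}
Only pairs with $|z-z'|\le9r_k$ contribute. Lemma~\ref{Lbump} therefore gives $\|u_k\|_\B\lesssim V_k$. Thus $u:=\sum u_k$ satisfies $\|u\|_\B\lesssim N$, and $\Tr u=\sum u_k$ a.e.\ by Corollary~\ref{Cser}.

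On $S$ this series telescopes to $\lim F_k$, which equals $\phi$ a.e.\ because $\mathbf P$ is attached. Outside $Q_\rho(S)$ it vanishes. On $A_j$ we have $g_{k+2}=1$ for $k\le j-2$, and $g_{k+2}=0$ for $k\ge j+1$. Hence, a.e.\ on $A_j$,
\[
|\Tr u-F_j|\le\sum_{k\in\{j-1,j\},\,k\ge0}|F_k-F_{k-1}|\lesssim\sum_{k\in\{j-1,j\},\,k\ge0}\ \sum_{z\in Z_k}D_{k,z}\chi_{Q_{3r_k}(z)} .
\]
The measure $\nu\lfloor_{A_j}$ is $r_j$-dominated, so $\|\Tr u-F_j\|_{L_p(A_j,\nu)}\lesssim V_{j-1}+V_j$, where $V_{-1}:=0$. By convexity,
\[
\int_{A_j}|\phi-F_j|^p\,d\nu\le\sum_z\int_{A_{j,z}}|\phi-P_{j,z}|^p\,d\nu .
\]
Thus $h:=\phi-\Tr u$ vanishes a.e.\ on $S$, and $\|h\|_{L_p(\nu)}\lesssim N$. Proposition~\ref{PLp} completes the proof.
\end{proof}

\section{Isolated singularities}

In this section $(S,\bar\gamma)$ is admissible and $S$ is finite.

We first check that a norm with null spheres exists. If $x-z\ne\pm(y-z)$, the quadratic forms $q$ with $q(x-z)=q(y-z)$ make up a hyperplane in the space of all forms. The remaining pairs $(x,y)$ form a $\mu\otimes\mu$-null set. By Fubini's theorem, for almost every positive definite $q$, all level sets of $q(\cdot-z)$, $z\in S$, are $\mu$-null. A multiple of $\sqrt q$ is the required norm.

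\subsection{Decomposition of traces}
For $z\in S$, $0<r\le\rho$ and $P\in\Pol$, put
\[
[P]_{z,r}:=\Psi(z,r)^{1/p}\sup_{Q_r(z)}|P| .
\]
By (U), for each fixed $c\in(0,1)$,
\begin{equation}\label{ann}
\nu(Q_r(z)\setminus Q_{cr}(z))\lesssim\Psi(z,r).
\end{equation}

\begin{Lm}\label{Lfin}
\begin{enumerate}
\item The trace-space consists of the functions
\[
\phi=h+\sum_{z\in S}\sum_{k\ge0}\tilde P_{k,z}\chi_{Q_{r_k}(z)},\qquad\tilde P_{k,z}\in\Pol,\quad\|h\|_{L_p(\nu)}+\sum_{k,z}[\tilde P_{k,z}]_{z,r_k}<\infty .
\]
The infimum of the last quantity is equivalent to $\|\phi\|_\T$. Moreover, $\|P\chi_{Q_r(z)}\|_\T\lesssim[P]_{z,r}$ for all $r\le\rho$.
\item If $\theta\le p$, then $\|P-P(z)\|_{L_p(Q_r(z),\nu)}\lesssim[P]_{z,r}$.
\item If $\theta\le p$, then {\rm(1)} remains true for the representations
\[
\phi=h+\sum_{z\in S}\sum_ic_{z,i}\chi_{B_{t_{z,i}}(z)},\qquad c_{z,i}\in\R,\quad t_{z,i}\in(0,\rho],
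\]
and the quantity $\|h\|_{L_p(\nu)}+\sum_{z,i}|c_{z,i}|\Psi(z,t_{z,i})^{1/p}$.
\end{enumerate}
\end{Lm}
\begin{proof}
(1) By the choice of $\rho$, we have $Z_k=S$ and $A_{k,z}=E\cap Q_{r_k}(z)\setminus Q_{r_{k+1}}(z)$. Only $z'=z$ occurs in $D_{k,z}$. Apply Theorem~\ref{T2} with $\tilde P_{k,z}=P_{k,z}-P_{k-1,z}$. For a general $r$, pass to the nearest $r_k$ using \eqref{ann}.

(2) On $Q_r(z)$ we have $|P(x)-P(z)|\lesssim r^{-1}|x-z|\sup_{Q_r(z)}|P|$. Use \eqref{ann} on dyadic annuli, and note that by \eqref{rev}
\[
\sum_{j\ge0}2^{-jp}\Psi(z,2^{-j}r)\lesssim\Psi(z,r)\sum_{j\ge0}2^{-j(p-\theta+\delta)}\lesssim\Psi(z,r).
\]

(3) By (2) and \eqref{ann}, $\|P\chi_{Q_r(z)}-P(z)\chi_{B_r(z)}\|_{L_p(\nu)}\lesssim[P]_{z,r}$. So a representation from (1) can be converted into one of the new form. The same bound gives $\|\chi_{B_t(z)}\|_\T\lesssim\Psi(z,t)^{1/p}$, and the converse follows from Corollary~\ref{Cser}.
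\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
We work at one point $z\in S$ at a time. Write $B_t:=B_t(z)$ and
\[
\beta(t):=\Psi(z,t)^{1/p},\qquad e_I:=\nu_Io_I^p,\qquad j_I:=\min\{e_I,\beta_Io_I\}.
\]
Note that $J_z(\phi/t)\le J_z(\phi)/t$ for $t\ge1$, and that $J_z(t\phi)$ is finite for one $t>0$ only if it is finite for all. The function $\beta$ is continuous and positive. Hence Lemma~\ref{Lfin}(3) shows that
\begin{equation}\label{out}
\|\phi\|_{L_p(E',\nu)}\lesssim\|\phi\|_\T .
\end{equation}

\emph{Necessity.} Let $\phi=h+\sum_ic_i\chi_{B_{t_i}}$ on $B_\rho$. If $I=[a,b]$ and $\nu_I>0$, then
\[
o_I(\phi)\le\nu_I^{-1/p}\|h\|_{L_p(R_I,\nu)}+\sum_{a<t_i<b}|c_i| .
\]
One of the two terms on the right is at least $o_I(\phi)/2$. Therefore
\[
j_I\le2^p\int_{R_I}|h|^p\,d\nu+2\sum_{a<t_i<b}|c_i|\beta(t_i).
\]
Summing over nonoverlapping intervals, we see that $\|\phi\|_\T\le1$ implies $J_z(\phi)\lesssim1$. Together with \eqref{out}, this gives one inequality of the theorem.

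\emph{Sufficiency.} Suppose that $\|\phi\|_{L_p(E',\nu)}\le1$ and $J_z(\phi)\le1$. It is enough to prove $\|\phi\chi_{B_\rho}\|_\T\lesssim1$.

\emph{Step 1: a stopping time.} The function $\phi$ belongs to $L_p(R_I,\nu)$ for every $I$. Since spheres are null, $\nu_I$, $e_I$ and $\beta_I$ depend continuously on the endpoints of $I$. Call $I$ \emph{light} if
\[
\nu_Io_I^{p-1}=\nu_I^{1/p}e_I^{1/p'}\le\beta_I ,
\]
and \emph{saturated} if equality holds. For $p=1$ the left-hand side means $\nu_I$. If $I$ is light, then $j_I=e_I$.

Put $t_0:=\rho$. Let $t_i$ be the largest number in $(0,t_{i-1})$ for which $I_i:=[t_i,t_{i-1}]$ is saturated, and let $c_i$ be an optimal constant for $o_{I_i}$. If this process never stops, then $t_i\to0$. Indeed, otherwise $\nu_{I_i}\to0$, while $e_{I_i}\le1$ and $\beta_{I_i}$ stays away from zero.

If $t_N$ does not exist, all intervals $[a,t_{N-1}]$ are light. We then end the sequence with $I_N:=(0,t_{N-1}]$, and put $R_{I_N}:=B_{t_{N-1}}$ and $e_{I_N}:=\sup_ae_{[a,t_{N-1}]}$. The optimal constants for $[a,t_{N-1}]$ remain bounded as $a\to0$. A limit point $c_N$ of them satisfies $\int_{R_{I_N}}|\phi-c_N|^pd\nu\le e_{I_N}$.

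In both cases every $R_{I_i}$ has positive measure, and the function
\[
v:=\sum_ic_i\chi_{R_{I_i}}=c_1\chi_{B_\rho}+\sum_i(c_{i+1}-c_i)\chi_{B_{t_i}}
\]
satisfies $\|\phi\chi_{B_\rho}-v\|_{L_p(\nu)}^p\le\sum_ie_{I_i}\le1$.

\emph{Step 2: moving the jumps.} A jump of $v$ may sit at a radius where $\beta$ is large, so we move it. Fix consecutive intervals $I_i$, $I_{i+1}$, and put $\Delta_i:=|c_{i+1}-c_i|$. We claim that there are a radius $\tau_i$ in the closure of $I_i\cup I_{i+1}$ and an interval $K_i\subset I_i\cup I_{i+1}$ such that
\begin{equation}\label{move}
\beta(\tau_i)\Delta_i+\nu(B_{\tau_i}\triangle B_{t_i})\Delta_i^p\lesssim e_{I_i}+e_{I_{i+1}}+j_{K_i}.
\end{equation}
Here $B_0:=\emptyset$ and $\beta(0):=0$, by convention.

Write $\Delta:=\Delta_i$; we may assume $\Delta>0$. Let $M:=\min\{\nu_{I_i},\nu_{I_{i+1}}\}\in(0,\infty)$. For $0<y<M$, let $K(y)=[a,b]\ni t_i$ be the smallest interval with $\nu_{[a,t_i]}=\nu_{[t_i,b]}=y$. These intervals increase with $y$. So the inequality $\beta_{K(y)}\ge y\Delta^{p-1}$ holds on a nonempty initial segment of $(0,M)$. Let $y^*$ be the right endpoint of this segment, and put $y:=y^*/2$ and $K_i:=K(y)$.

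Comparing $c_i$ and $c_{i+1}$ with an optimal constant for $K_i$ on the two halves of $R_{K_i}$, we get
\[
y^{1/p}\Delta\le e_{I_i}^{1/p}+e_{I_{i+1}}^{1/p}+2e_{K_i}^{1/p}.
\]
If the first two terms add up to less than $y^{1/p}\Delta/2$, then $e_{K_i}\ge4^{-p}y\Delta^p$. In that case $o_{K_i}\ge\Delta/8$ and $\beta_{K_i}o_{K_i}\ge y\Delta^p/8$. Thus, in either case,
\begin{equation}\label{ys}
y^*\Delta^p\lesssim e_{I_i}+e_{I_{i+1}}+j_{K_i}.
\end{equation}
We now choose $\tau_i$.
\begin{itemize}
\item Suppose $y^*<M$. Take $y'\in(y^*,\min\{2y^*,M\})$ and $\tau_i\in K(y')$ with $\beta(\tau_i)<y'\Delta^{p-1}$. The left-hand side of \eqref{move} is at most $4y^*\Delta^p$.
\item Suppose $y^*=M=\nu_I$ for a saturated $I\in\{I_i,I_{i+1}\}$. Let $\tau_i$ minimize $\beta$ on $I$. The left-hand side of \eqref{move} is at most $Mo_I^{p-1}\Delta+M\Delta^p\le e_I+2y^*\Delta^p$.
\item Otherwise $y^*=M=\nu_{I_N}$, where $I_{i+1}=I_N$ is the last interval. Take $\tau_i:=0$. The left-hand side of \eqref{move} equals $y^*\Delta^p$.
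\end{itemize}
In each case \eqref{move} follows from \eqref{ys}.

\emph{Step 3: summation.} The intervals $K_i$ with even $i$ do not overlap, and neither do those with odd $i$. So the right-hand sides of \eqref{move} have sum $\lesssim1$. Each point lies in at most two of the sets $B_{\tau_i}\triangle B_{t_i}$. It follows that
\[
(\phi-c_1)\chi_{B_\rho}=h+\sum_i(c_{i+1}-c_i)\chi_{B_{\tau_i}},\qquad\|h\|_{L_p(\nu)}+\sum_i\Delta_i\beta(\tau_i)\lesssim1 .
\]
By Lemma~\ref{Lfin}(3), $\|(\phi-c_1)\chi_{B_\rho}\|_\T\lesssim1$. By \eqref{out}, $\phi-c_1$ has norm $\lesssim1$ in $L_p(B_\rho\setminus B_{\rho'},\nu)$, and by assumption so does $\phi$. This ring has positive measure, so $|c_1|\lesssim1$. Hence $\|\phi\chi_{B_\rho}\|_\T\lesssim1$.\qed

\section{Sharpness of the assumptions}

We begin with the converse of Proposition~\ref{PLp}.

\begin{Prop}\label{Pnec}
Let $S\subset E$ be closed, let {\rm(U)} hold, and let the trace operator be well defined. If $L_p(\nu)$ is continuously embedded in $\T$, then {\rm(L)} holds, possibly with a larger constant $C_0$.
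\end{Prop}
\begin{proof}
Put $u_r(x):=\nu(Q_r(x))/\Psi(x,r)$. Let $F\subset E\setminus S$ be compact. Let $g,h\ge0$ vanish outside $F$ and satisfy $\|g\|_{L_{p'}(\nu)}=\|h\|_{L_p(\nu)}=\int gh\,d\nu=1$. We claim that
\begin{equation}\label{low}
\limsup_{r\to0}\|g\,u_r^{1/p}\|_{L_{p'}(\nu)}\ge c>0,
\end{equation}
with $c$ independent of $F$, $g$ and $h$.

For large $k$, split $F$ into finitely many Borel sets $F_z\subset Q_{r_k}(z)$. Since $\nu$ is nonatomic, Lyapunov's convexity theorem provides a measurable function $\varepsilon:F\to\{-1,1\}$ such that $\int_{F_z}\varepsilon gP\,d\nu=0$ for all $z$ and all $P\in\Pol$. Choose $f$ with $\Tr f=\varepsilon h$ and $\|f\|_\B\lesssim1$. By \eqref{pt2},
\[
1=\sum_z\int_{F_z}(\Tr f-P[z,r_k])\,\varepsilon g\,d\nu\lesssim\sum_{j\ge k-2}\int g\,\omega_{r_j}f\,d\nu .
\]
If $Q$ is a cube of side length $r$ and $x\in Q$, then $Q\subset Q_r(x)$. Hence the measure $u_r^{-1}\nu\lfloor_F$ is $r$-dominated for small $r$, with a constant independent of $F$. H\"older's inequality and Lemma~\ref{Lsam} give
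\[
1\lesssim\sum_{j\ge k-2}\|g\,u_{r_j}^{1/p}\|_{L_{p'}(\nu)}\,b_{j-1}(f)\lesssim\sup_{j\ge k-2}\|g\,u_{r_j}^{1/p}\|_{L_{p'}(\nu)}.
\]
This proves \eqref{low}.

Let $p=1$. If $\limsup_{r\to0}u_r<c/2$ on a set of positive measure, then there is a compact set $F$ of positive measure on which $u_r\le c/2$ for all small $r$. This contradicts \eqref{low} with $g=\chi_F$ and $h=\chi_F/\nu(F)$. So (L) holds.

Let $p>1$, and let $\sigma\ll\nu$ be a probability measure. Choose $F$ with $\sigma(F)\ge1/2$. Define $g$ by $g^{p'}\nu=\sigma\lfloor_F/\sigma(F)$, and let $h:=g^{p'-1}$. By (U), $u_r\le C_0$ on $F$ for small $r$. So for every $t>0$, \eqref{low} gives
\[
c^{p'}\le t^{p'-1}+2C_0^{p'-1}\limsup_{r\to0}\sigma(\{u_r\ge t\}).
\]
Taking $t^{p'-1}=c^{p'}/2$, we obtain (L).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
When $S$ is finite, let $\mathfrak L$ denote the direct sum in the statement, with the norm $\|h\|_{L_p(\nu)}+\sum_z\sup_{Q_\rho(z)}|P_z|$ for $h+\sum_zP_z\chi_{Q_\rho(z)}$. It is a Banach space. The left-hand side of (H) equals $\|P\chi_{Q_r(z)}\|_{\mathfrak L}$.

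(2)$\Rightarrow$(1). The trace operator is well defined by Theorem~\ref{T2}. Lemma~\ref{Lfin}(1) shows that $\mathfrak L$ embeds continuously in $\T$. By (H), the series in that lemma converge absolutely in $\mathfrak L$. Hence $\T=\mathfrak L$, with equivalent norms.

(1)$\Rightarrow$(2). Take smooth bumps with disjoint supports, equal to $1$ near distinct points of $S$. Their traces are linearly independent modulo $L_p(\bar\gamma\mu)$. Hence $S$ is finite, and $\bar\gamma\mu=\nu$.

By Corollary~\ref{Cser} and the closed graph theorem, the inclusion $L_p(\nu)\subset\T$ is bounded. Its range has finite codimension and is therefore closed. So the two norms are equivalent on $L_p(\nu)$.

For $x$ and $r$ as in (U), the function $u:=\varphi((\cdot-x)/r)$ has compact support in $\R^n\setminus S$, and so lies in $L_p(\nu)$. By Lemma~\ref{Lbump},
\[
\nu(Q_r(x))\le\|u\|_{L_p(\nu)}^p\lesssim\|u\|_\B^p\lesssim\Psi(x,r).
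\]
This is (U), and Proposition~\ref{Pnec} gives (L). By Lemma~\ref{Lfin}(1), $\mathfrak L\subset\T$. Since $\mathfrak L$ is a finite-dimensional extension of the closed subspace $L_p(\nu)$, the norms of $\mathfrak L$ and $\T$ are equivalent on $\mathfrak L$. Now (H) follows from $\|P\chi_{Q_r(z)}\|_\T\lesssim[P]_{z,r}$.

Finally, let $\theta\le p$, and let $(S,\bar\gamma)$ be admissible with $S$ finite. Nonzero constants do not belong to $L_p(Q_\rho(z),\nu)$. By Lemma~\ref{Lfin}(2), we may therefore take $\Pi_zP=P(z)$. Then (H) with $P=1$ implies (H$'$). Conversely, (H$'$) implies $\Psi(z,r)\gtrsim1$, and together with Lemma~\ref{Lfin}(2) it gives (H).
\end{proof}

\section{Examples}

Throughout this section $\theta=n-d$.

\subsection{Admissible pairs}

\begin{Example}\label{Epow}
Let $0\in E$, and let $\gamma(x)=|x|^\alpha$ be any power weight in $A_p^{\rm loc}$. Put $\ell:=-(\alpha+d)/p$, so that $\ell<s$. We claim that $\T$ consists exactly of the functions
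\begin{equation}\label{pow}
h(x)+\chi_{Q_1(0)}(x)\Bigl(P(x)+\sum_{|\kappa|=\ell}v_\kappa(|x|)\,x^\kappa\Bigr),
\end{equation}
where $h\in L_p(|x|^\alpha\mu)$, $\deg P<\ell$, and the $v_\kappa$ have bounded variation on $(0,1]$. Here $P=0$ if $\ell\le0$, and the sum is empty unless $\ell\in\{0,1,2,\dots\}$.

Indeed, $\nu(Q_r(x))\approx\Psi(x,r)$ for $r\le\min\{1,|x|/2\}$, where $\nu=|x|^\alpha\mu$. So $(\{0\},|x|^\alpha)$ is admissible. Take $\rho=1$. We have
\[
\Bigl[\sum a_\kappa x^\kappa\Bigr]_{0,r}\approx\sum|a_\kappa|\,r^{|\kappa|-\ell},
\]
so the monomials in Lemma~\ref{Lfin}(1) can be treated separately.
\begin{itemize}
\item If $|\kappa|>\ell$, then $\|x^\kappa\chi_{Q_r(0)}\|_{L_p(\nu)}\lesssim r^{|\kappa|-\ell}$. These terms contribute to $h$.
\item If $|\kappa|<\ell$, then $1+\|x^\kappa\chi_{Q_1(0)\setminus Q_r(0)}\|_{L_p(\nu)}\lesssim r^{|\kappa|-\ell}$. These terms contribute to $h$ and $P$.
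\item If $|\kappa|=\ell$, we obtain $v_\kappa(|x|)x^\kappa$, where $v_\kappa$ is a dyadic step function with summable jumps.
\end{itemize}
Conversely, let $v$ have bounded variation and let $|\kappa|=\ell$. Replace $v$ by $v(r_k)$ on each interval $(r_{k+1},r_k]$. This changes $v(|x|)x^\kappa$ by a function whose $L_p(\nu)$-norm is
\[
\lesssim\Bigl(\sum_k\bigl(\operatorname{var}_{[r_{k+1},r_k]}v\bigr)^p\Bigr)^{1/p}<\infty .
\]
So every function \eqref{pow} is a trace.
\end{Example}

\begin{proof}[Proof of Corollary~\ref{C}]
Example~\ref{Epow} with $E=\R^{n-1}$ and $\ell=0$ shows that (1) and (2) are equivalent. In this case $\Psi(0,t)\approx1$ and $\nu_{[a,b]}\approx\log(b/a)$. So Theorem~\ref{T3} shows that (1) and (3) are equivalent.
\end{proof}

\begin{Example}
Let $E=\R^d$, and let $\gamma\in A_p^{\rm loc}$ be any radial weight. Put $\bar\gamma:=\gamma|_E$. Polar coordinates and doubling give $\nu(Q_r(x))\approx\Psi(x,r)$ for $x\in E$ and $r\le\min\{1,|x|/2\}$. Hence Lemma~\ref{Lfin}, and Theorem~\ref{T3} when $n-d\le p$, apply with $S=\{0\}$ and no further hypothesis.

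Similarly, for any regular set $E$ and any nonempty closed $S\subset E$, every weight $\gamma=\dist(\cdot,S)^\alpha$ in $A_p^{\rm loc}$ gives an admissible pair $(S,\gamma|_{E\setminus S})$.
\end{Example}

\subsection{Proof of Theorem~\ref{T5}}

\emph{Step 1: the set and the weight.} Fix $x_0\in E$ and a small $\varepsilon\in(0,1/4]$. Put $E_0:=E\cap Q_1(x_0)$ and $\varepsilon_i:=\varepsilon\,i^{-p/d}$ for $i\ge1$. Let $l_1:=1$ and $\delta_i:=\varepsilon_il_i$, and let $l_{i+1}$ be the largest integer power of $2$ not exceeding $\delta_i$. Let $Y_i$ be a maximal $l_i$-separated subset of $E_0$, and put
\[
F:=E_0\setminus\bigcup_{i\ge1}\bigcup_{y\in Y_i}\operatorname{int}Q_{\delta_i}(y).
\]
Since $\#Y_i\lesssim l_i^{-d}$, the removed set has measure $\lesssim\varepsilon^d\sum i^{-p}$. As $p>1$, we can fix $\varepsilon$ so that $\mu(F)>0$. For a fixed $a\in(0,n-d)$, define
\[
\gamma(x):=\Bigl(\frac{\dist(x,F)}{\dist(x,E)}\Bigr)^a\ge1 .
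\]

Let $Q$ be a cube of side length $l\le2$. By regularity, $\{x\in Q:\dist(x,E)<t\}$ has Lebesgue measure $\lesssim l^dt^{n-d}$ for $t\le l$. Consequently,
\[
\fint_Q\dist(x,E)^{-a}\,dx\approx(l+\dist(Q,E))^{-a}.
\]
If $\dist(Q,F)\ge l$, the numerator of $\gamma$ is essentially constant on $Q$, and $\fint_Q\gamma\lesssim\inf_Q\gamma$. Otherwise $\fint_Q\gamma\lesssim1\le\inf_Q\gamma$. Thus $\gamma\in A_1^{\rm loc}$, and
\begin{equation}\label{W}
W_r(x)\approx\bigl(1+r^{-1}\dist(x,F)\bigr)^a,\qquad x\in E,\ 0<r\le1 .
\end{equation}
By Theorem~\ref{T1}, the trace operator is well defined.

\emph{Step 2: the approximating functions.} Let $Z$ be a maximal $2^{-k}$-separated subset of $F$, and let $\eta_k$ be the sum of the partition of unity of $(Z,2^{-k})$. Then $\eta_k\to\chi_F$ everywhere. By Lemma~\ref{Lbump} and \eqref{W}, $\|\eta_k\|_\B^p\lesssim2^{-kd}\,\#Z\lesssim1$.

\emph{Step 3: $\chi_F$ is not a trace.} Suppose that $\Tr f=\chi_F$ for some $f\in\B$. Take $\rho=1$ and fix a small $c>0$. For all large $i$, the set
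\[
F_i:=\Bigl\{x\in F:\fint_{Q_{3l_i}(x)}|f-1|\,dy\le c\Bigr\}
\]
has measure at least $\mu(F)/2$. Hence $\gtrsim l_i^{-d}$ points $y\in Y_i$ lie within $l_i$ of $F_i$. Let $U_i$ be the union of the sets $E\cap Q_{\delta_i/2}(y)$ over these points. Then $\mu(U_i)\gtrsim\varepsilon_i^d$, and $\dist(U_i,F)\ge\delta_i/2$.

If $x\in U_i$, then $Q_{l_i}(x)\subset Q_{3l_i}(x')$ for some $x'\in F_i$. For small $c$, \eqref{pol2} gives $P[x,l_i](x)\ge1/2$. On the other hand, $\Tr f=0$ a.e.\ on $U_i$. So \eqref{pt1} yields
\[
1\lesssim\sum_{j:\,2^{-j}\le l_i}\omega_{2^{-j}}f\qquad\text{a.e.\ on }U_i .
\]
Take norms in $L_p(U_i,\mu)$, and use \eqref{W} and Lemma~\ref{Lsam}. For all large $i$ we obtain
\begin{equation}\label{fin}
\frac1i\lesssim\mu(U_i)^{1/p}\lesssim\sum_{j:\,2^{-j}\le l_i}(1+2^j\delta_i)^{-a/p}\,b_{j-1}(f).
\end{equation}
Fix $j$, and let $i^*$ be the largest index with $l_{i^*}\ge2^{-j}$. For $i<i^*$ we have $2^j\delta_i\ge2^jl_{i+1}\ge4^{i^*-i-1}$. Hence $\sum_{i\le i^*}(1+2^j\delta_i)^{-a/p}\lesssim1$, uniformly in $j$. Summing \eqref{fin} over all large $i$, we bound a tail of the harmonic series by a multiple of $\|f\|_\B$. This contradiction proves the theorem.\qed

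\end{document}
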